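\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PTIME}{\ensuremath{\mathsf{P}}}
\newcommand{\NL}{\ensuremath{\mathsf{NL}}}
\newcommand{\NC}{\ensuremath{\mathsf{NC}}}
\newcommand{\AC}{\ensuremath{\mathsf{AC}}}
\newcommand{\FO}{\ensuremath{\mathsf{FO}}}
\newcommand{\DynFO}{\ensuremath{\mathsf{DynFO}}}
\newcommand{\LOGCFL}{\ensuremath{\mathsf{LOGCFL}}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\ol}{\overline}

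\begin{document}

\title{Dynamic Complexity of Context-Free Reachability:\\
No Dichotomy, and a \PTIME-Complete Case in \DynFO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A context-free reachability problem asks for a path whose label belongs to a
fixed context-free language. For Dyck languages, this problem is either in
\NL{} or \PTIME-complete, and in the second case it is unlikely to admit
first-order updates. We show that both phenomena fail for general context-free
languages. For every problem $\Pi$ in \PTIME, we build a context-free language
whose reachability problem is equivalent to $\Pi$ up to \NL{} computations, and
lies in \DynFO{} on arbitrary graphs. Hence there is no dichotomy between \NC{}
and \PTIME-completeness unless $\NC=\PTIME$, and some \PTIME-complete
context-free reachability problem can be maintained in constant parallel time.
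\end{abstract}

\section{Introduction}

\paragraph{Dynamic problems and parallel time.}

A query belongs to the class \DynFO{} if its answer, together with some
auxiliary relations, can be restored by first-order formulas whenever a tuple is
inserted into the input or deleted from it~\cite{PI97}. This amounts to constant
parallel time per update. The best-known example is reachability in directed
graphs~\cite{DKMSZ18}.

Static hardness does not by itself exclude a query from \DynFO, since a
\PTIME-complete problem can be made easy to maintain by padding its
input~\cite{MSVT94,PI97}. Such problems, however, are defined on many copies of
one instance. It is a long-standing question whether a \PTIME-complete problem
from one of the standard families allows efficient updates. Weber and
Schwentick~\cite{WS07} proposed to look for one among the reachability problems
with context-free constraints.

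\paragraph{Reachability under context-free constraints.}

Fix a context-free language $L$. The problem $\Reach(L)$ asks whether two
vertices of a labeled graph are joined by a path whose label is in $L$. These
problems are the chain queries of Datalog, and they underlie much of static
program analysis. All of them are in \PTIME, and two questions have guided
their study.

The first question is which of them can be parallelized. Ullman and Van
Gelder~\cite{UVG88} showed that $\Reach(L)$ is in \NC{} when positive instances
have witnesses of polynomial length. Afrati and Papadimitriou~\cite{AP93} proved
that chain queries with a single recursive rule are either in \NC{} or
\PTIME-complete. No classification was known for arbitrary languages. Rubtsov
and Vyalyi~\cite{RV15} asked whether some $\Reach(L)$ is neither in \NL{} nor
\PTIME-complete.

The second question is which of them can be maintained. On graphs that are
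promised to remain acyclic, they are all in \DynFO~\cite{WS07,MVZ16}. On
arbitrary graphs, Bouyer and Jug\'e~\cite{BJ17} proved a dichotomy for Dyck
languages. With one pair of brackets, the problem is in \NL. With two pairs or
more, it is \PTIME-complete under dynamic reductions, so that membership in
\DynFO{} would give first-order updates, after a precomputation, for every
problem in \PTIME.

These results suggest a simple picture: every $\Reach(L)$ would be either
parallelizable or \PTIME-complete, and the \PTIME-complete ones would be out of
reach of \DynFO.

\paragraph{Our contributions.}

We refute both halves of this picture with one construction. For \emph{every}
problem $\Pi$ in \PTIME, there is a context-free language $L$ such that
$\Reach(L)$ is equivalent to $\Pi$, up to \NL{} computations, and such that
$\Reach(L)$ is in \DynFO. No promise is made on the graph or on the updates.

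Thus, above \NL, context-free reachability is as rich as the whole class
\PTIME. In particular, unless $\NC=\PTIME$, the dichotomies
of~\cite{AP93,BJ17} do not extend to all context-free languages, and the
question of~\cite{RV15} has a positive answer. Moreover, some \PTIME-complete
context-free reachability problem is in \DynFO.

The static part of the proof is short. The dynamic part is harder, because a
graph may be full of cycles and become a hard instance after a few deletions. We
deal with this by computing, in \NC, a feedback arc set that is nearly optimal
wherever future deletions may make the graph acyclic. As a by-product, longest
paths can be maintained in \DynFO{} between all pairs of vertices for which they
exist, with no acyclicity promise on the rest of the graph.

\paragraph{Related works.}

Vyalyi~\cite{Vya13} showed that reachability problems have a very wide range of
complexities when the language $L$ is arbitrary. Here $L$ has to be
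context-free. Our languages combine two classical devices: the invalid
computations of a machine form a context-free language~\cite{Har67}, and
Greibach's hardest language lets a pushdown automaton pick one item in each
block of its input~\cite{Gre73}. Adding all ill-formed words to a language is
also used in~\cite{RV15}.

The dynamic program runs slow computations in the background, as in the padded
problems of~\cite{MSVT94,PI97} and in the technique of~\cite{DMSVZ19}. Our
feedback arc sets come from a cut-matching game~\cite{KRV09}, in its directed
form~\cite{Lou10} and with the entropy potential of~\cite{KKOV07}. They are a
weak form of directed expander hierarchies~\cite{BBST24}, whose parallel
construction from a flow oracle appears in~\cite{HJS26}. We need a deterministic
version, which we prove in full. Its flow computations rely on the recent
theorem that bipartite matching is in \NC~\cite{CGGRT26}. The static results do
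not use that theorem.

\section{Definitions}

\subsection{Context-free reachability problems}

A labeled graph over a finite alphabet $\Sigma$ is a pair $G=(V,E)$ with
$E\subseteq V\times\Sigma\times V$. We write $n=|V|$, and $G-F$ for the graph
obtained by removing a set $F$ of edges. Paths may be empty and may repeat
vertices and edges. The label of a path $\pi$ is denoted by $\lambda(\pi)$. A
\emph{cycle} is a non-empty path whose two ends coincide. A pair $(u,v)$ of
vertices is \emph{acyclic} if $v$ is reachable from $u$ and no vertex of a path
from $u$ to $v$ lies on a cycle.

For $L\subseteq\Sigma^*$, an instance of $\Reach(L)$ is a triple $(G,s,t)$. It
is positive if some path from $s$ to $t$ has its label in $L$. The
\emph{rational index} of $L$~\cite{BCN81} maps $n$ to the greatest length of a
shortest such path, over all positive instances with $n$ vertices.

\subsection{Dynamic complexity}

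A dynamic program works on a fixed vertex set, starting from the graph with no
edges. An update inserts or deletes one labeled edge. After each update, the
auxiliary relations are redefined by \FO{} formulas. The problem $\Reach(L)$ is
in \DynFO{} if some such program maintains the set of all pairs $(s,t)$ that
form positive instances.

Our formulas use a linear order with addition and multiplication. This makes no
difference for queries that ignore isolated vertices~\cite{DKMSZ18}. Graphs of
bounded size can be handled by a fixed formula, so we assume that $n$ is large.
We use three known facts.
\begin{enumerate}
\item[(F1)] For every regular language $R$, the problem $\Reach(R)$ is in
  \DynFO~\cite{DKMSZ18}.
\item[(F2)] Every uniform \NC{} computation can be carried out by iterating an
  \FO{} formula a polylogarithmic number of times~\cite{Imm99}.
\item[(F3)] An \FO{} formula can count, and thus enumerate, a definable set of
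  polylogarithmic size~\cite{DLM07}. It can also add polylogarithmically many
  numbers of $O(\log n)$ bits~\cite{HAB02}.
\end{enumerate}

Consider a computation that consists of $T\leq n$ iterations of an \FO{}
formula. After every update, a dynamic program can start a copy of it, called a
\emph{thread}, on a \emph{snapshot} of the current graph. The $T+1$ youngest
threads are stored in relations indexed by their age, and every update advances
each of them by one iteration. Once $T$ updates have occurred, the program
therefore holds the result for the graph as it was $T$ updates earlier. It can
record the last $T$ updates in the same way.

\subsection{Reductions}

A \emph{disjunctive reduction} from a problem $\Pi$ to a problem $\Pi'$ maps
each instance of $\Pi$ either to the answer ``yes'' or to a list of instances of
$\Pi'$. The given instance must be positive if and only if the output is ``yes''
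or the list contains a positive instance. A disjunctive \emph{\NL{} reduction}
is one that is computable in logarithmic space with an \NL{} oracle, and hence
in \NC. Completeness always refers to logarithmic-space many-one reductions.

\subsection{Main result}

\begin{theorem}\label{thm:main}
For every problem $\Pi\in\PTIME$, there exists a context-free language $L$ such
that:
\begin{enumerate}
\item $\Pi$ reduces to $\Reach(L)$ in logarithmic space;
\item $\Reach(L)$ reduces to $\Pi$ by a disjunctive \NL{} reduction;
\item $\Reach(L)$ is in \DynFO.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For each of the following properties, there exists a context-free language $L$
that has this property and such that $\Reach(L)$ is in \DynFO.
\begin{enumerate}
\item $\Reach(L)$ is \PTIME-complete. Here \PTIME{} may be replaced by any
  subclass that has a complete problem and is closed under disjunctive \NL{}
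  reductions, such as \LOGCFL{} or $\AC^k$ with $k\geq1$.
\item $\Reach(L)$ is neither in \NC{} nor \PTIME-complete, provided that
  $\NC\neq\PTIME$.
\item $\Reach(L)$ is in \NL, although the rational index of $L$ is at least
  $2^{n^{\Omega(1)}}$.
\end{enumerate}
\end{corollary}

\begin{remark}
The language $L$ is built from a machine, and the reduction of item~1 of
Theorem~\ref{thm:main} copies its input many times. Hence we do not obtain a
\PTIME-complete problem that is non-redundant in the sense of~\cite{MSVT94}, and
there is no conflict with~\cite{BJ17}. What the theorem shows is that a fixed
grammar can impose this redundancy on \emph{all} hard graphs, in a way that a
dynamic program can exploit. It does not decide whether Dyck reachability is in
\DynFO, nor whether a dichotomy holds for deterministic context-free languages.
\end{remark}

\section{A reachability problem equivalent to a given problem}
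\label{sec:static}

Fix a problem $\Pi\subseteq\{0,1\}^*$ in \PTIME. Throughout, $x$ denotes an
input of $\Pi$ and $\ell$ denotes its length.

We use a machine that prints, again and again, a Horn program encoding the
computation on $x$. The language $L$ accepts every word that does not describe a
run of this machine. On the remaining words, a pushdown automaton proves the
goal of the Horn program, using one repetition per inference. Thus a graph that
is not trivially accepted can only choose the input $x$ and the number of
repetitions.

\paragraph{Horn programs.}
Atoms are binary words, and the \emph{goal} is the empty word. A Horn program is
a finite set of \emph{clauses}, each of which is a fact $a$ or a rule
$a\leftarrow a',a''$. A \emph{proof} is a binary tree of atoms whose root is the
goal, whose leaves are facts, and in which each inner node forms a rule with its
two children. The program has \emph{height} $d$ if its atoms can be given levels
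so that the goal has level $d$, facts have level $0$, and in each rule $a'$ and
$a''$ lie one level below $a$. All its proofs then have $2^{d+1}-1$ nodes.

For some integer $\alpha\geq1$, one can compute from $x$, in logarithmic space,
a Horn program of height $d(\ell)=(\ell+2)^\alpha$ that has a proof if and only
if $x\in\Pi$. Indeed, $\Pi$ has uniform layered circuits made of binary
$\wedge$- and $\vee$-gates over the input literals~\cite{GHR95}, and we may pad
their depth to $d(\ell)$. An $\wedge$-gate gives the rule $a\leftarrow a',a''$.
An $\vee$-gate gives the rules $a\leftarrow a',a'$ and $a\leftarrow a'',a''$.
The true literals are the facts. We set
\[ m(\ell)=2^{d(\ell)+1}-1. \]

Let $\mathbf D_3$ be the Dyck language with opening letters $0,1,\diamond$ and
closing letters $\ol0,\ol1,\ol\diamond$. Let $\Delta$ consist of these six
letters and of the three symbols $[$, $]$ and $\$$. For an atom $a$, let
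$\push(a)=\diamond\,a$, and let $\pop(a)$ be the mirror image of $\push(a)$ with
all letters barred. We encode a fact $a$ by the word $\pop(a)$, and a rule
$a\leftarrow a',a''$ by $\pop(a)\,\push(a')\,\push(a'')$. Let $y_x$ be the list
of the clauses for $x$, each enclosed between $[$ and $]$, followed by one
symbol~$\$$.

Let $\mathbf K\subseteq\Delta^*$ be the set of words that have a prefix
\[ u_1[\gamma_1]u'_1\,\$\;u_2[\gamma_2]u'_2\,\$\;\cdots\;u_k[\gamma_k]u'_k\,\$ \]
in which the $u_i$ and $u'_i$ contain no $\$$, the $\gamma_i$ use only the six
Dyck letters, and $\diamond\,\gamma_1\cdots\gamma_k\in\mathbf D_3$. A pushdown
automaton can guess the factors $\gamma_i$, so $\mathbf K$ is context-free.

\begin{lemma}\label{lem:horn}
A prefix of $y_xy_xy_x\cdots$ belongs to $\mathbf K$ if and only if $x\in\Pi$
and this prefix contains at least $m(\ell)$ symbols~$\$$.
\end{lemma}

\begin{proof}
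In such a prefix, each $\gamma_i$ is a clause, and each copy of $y_x$ offers
every clause. Read $\diamond\,\gamma_1\cdots\gamma_k$ with a stack. Initially the
stack holds the goal, and after each clause it holds a sequence of atoms. The
word $\pop(a)$ can be matched exactly when the top atom is $a$. Hence
$\diamond\,\gamma_1\cdots\gamma_k\in\mathbf D_3$ if and only if
$\gamma_1,\ldots,\gamma_k$ are the clauses of a proof, listed in preorder with
right subtrees first. Such a list has exactly $m(\ell)$ items.
\end{proof}

\paragraph{The machine.}
Let $\beta\geq3$ be an integer that depends only on $\Pi$. It will be chosen in
Section~\ref{sec:tables}. We set $T(\ell)=(\ell+2)^\beta$.

Let $\mathcal M$ be a deterministic one-tape Turing machine that stays within
the $\ell+2$ cells of the word $\triangleright x\triangleleft$. Its first track
keeps this word unchanged. Its other tracks, over a large enough alphabet,
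simulate a logarithmic-space computation. Some of its states print a letter of
$\Delta$. The machine first runs for more than $T(\ell)^5$ steps without
printing. Then it prints $y_x$, clears its other tracks and returns to its
initial configuration. Its run is thus periodic. The period $\rho(x)$ is
polynomial in $\ell$, and the configurations of one period can be listed in
logarithmic space.

We write the $i$-th configuration as a word $c_i(x)$ of length $\ell+2$ over an
alphabet $\Gamma$, with the state attached to the scanned cell. Let
$\Sigma=\Gamma\uplus\{\#\}$. The following properties hold.
\begin{itemize}
\item Every configuration $c_i(x)$ determines $x$, through its first track.
\item The set $\Init=\{c_0(x)\mid x\in\{0,1\}^*\}$ is regular, and none of its
  words is a proper prefix of another one.
\item The $j$-th letter of $c_{i+1}(x)$ is a fixed function $f$ of the letters
  $j-1$, $j$ and $j+1$ of $c_i(x)$, where missing letters are read as~$\#$.
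\end{itemize}
Let $\varphi:\Sigma^*\to\Delta^*$ be the morphism that maps a letter carrying a
printing state to the printed letter, and erases all other letters. A letter
$\sigma$ with $\varphi(\sigma)=\$$ is called a \emph{mark}.

\begin{definition}
A word is \emph{good for $x$} if it is of the form
$\#c_0(x)\#c_1(x)\#\cdots\#c_j(x)\#$ with $j\geq1$. It is \emph{bad} if it is
good for no $x$. The language $L$ consists of all bad words and all words of
$\varphi^{-1}(\mathbf K)$.
\end{definition}

\begin{lemma}\label{lem:L}
A word is bad if and only if it satisfies one of the following conditions:
\begin{enumerate}
\item[(B1)] it does not belong to the regular language
  $\#\,\Init\,\#\,(\Gamma^*\#)^+$;
\item[(B2)] it has a factor $\#c\#c'\#$ with $c,c'\in\Gamma^*$ and
  $|c|\neq|c'|$;
\item[(B3)] it has a factor $\#c\#c'\#$ with $c,c'\in\Gamma^*$ such that, for
  some $j\leq\min(|c|,|c'|)$, the $j$-th letter of $c'$ differs from the value
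  of $f$ on the letters $j-1$, $j$ and $j+1$ of $c$.
\end{enumerate}
The bad words form a one-counter language, and $L$ is context-free. A word that
is good for $x$ belongs to $L$ if and only if $x\in\Pi$ and the word contains at
least $m(\ell)$ marks.
\end{lemma}

\begin{proof}
A good word satisfies none of the three conditions. Conversely, if a word
satisfies none of them, then its first block is some $c_0(x)$, and by induction
the next blocks are $c_1(x),c_2(x),\ldots$ A nondeterministic one-counter
automaton can check each condition. Context-free languages are closed under
union and inverse morphisms, so $L$ is context-free. Finally, $\varphi$ maps a
word that is good for $x$ to a prefix of $y_xy_x\cdots$, and
Lemma~\ref{lem:horn} applies.
\end{proof}

\subsection{From the problem $\Pi$ to the reachability problem}

\begin{proposition}\label{pro:hard}
The problem $\Pi$ reduces to $\Reach(L)$ in logarithmic space.
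\end{proposition}

\begin{proof}
Let $p_x=\#c_0(x)\#c_1(x)\cdots\#c_{\rho(x)-1}(x)$. Let $G_x$ consist of a path
labeled $p_x$ from a vertex $s$ to a vertex $s'$, and of a cycle labeled $p_x$
from $s'$ to itself. Let $t$ be the successor of $s'$ on this cycle. The labels
of the paths from $s$ to $t$ are the words $p_x^k\,\#$ with $k\geq1$. The word
$p_x^k\,\#$ is good for $x$ and contains $k$ marks. By Lemma~\ref{lem:L}, the
instance $(G_x,s,t)$ is positive if and only if $x\in\Pi$.
\end{proof}

\subsection{From the reachability problem to the problem $\Pi$}

An instance $(G,s,t)$ is \emph{clean} if no path from $s$ to $t$ has a bad
label. An instance that is not clean is positive. In a clean instance, an
\emph{entry} is a vertex $v$ from which $t$ is reachable, and which is reached
from $s$ by a path with label in $\#\,\Init$.

\begin{lemma}\label{lem:entry}
For every entry $v$ of a clean instance, there is a word $x_v$ such that:
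\begin{itemize}
\item every path from $s$ to $v$ with label in $\#\Gamma^*$ has the label
  $\#c_0(x_v)$;
\item for every path $\pi$ from $v$ to $t$, the word $\#c_0(x_v)\lambda(\pi)$ is
  good for $x_v$.
\end{itemize}
Say that $v$ is \emph{ripe} if some path from $v$ to $t$ contains at least
$m(|x_v|)$ marks. Then the instance is positive if and only if $x_v\in\Pi$ for
some ripe entry $v$.
\end{lemma}

\begin{proof}
Choose a path from $s$ to $v$ with label $\#c_0(x)$, and set $x_v=x$. Let $\pi$
be any path from $v$ to $t$. The word $\#c_0(x)\lambda(\pi)$ is good. Its first
block belongs to $\Init$ and starts with $c_0(x)$, hence equals $c_0(x)$. So this
word is good for $x$, and $\lambda(\pi)$ starts with $\#c_1(x)\#$.

If another path from $s$ to $v$ has a label $\#c$ with $c\in\Gamma^*$, then
$\#c\,\lambda(\pi)$ is good too, and its second block is $c_1(x)$. This block
determines $x$, so $c=c_0(x)$.

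Finally, every path from $s$ to $t$ reaches an entry at the end of its first
block, and that block contains no mark. The last claim thus follows from
Lemma~\ref{lem:L}.
\end{proof}

\begin{proposition}\label{pro:easy}
There is a disjunctive \NL{} reduction from $\Reach(L)$ to $\Pi$.
\end{proposition}

\begin{proof}
Reachability for a one-counter language is in \NL{} (see, e.g.,~\cite{RV15}), so
we can test whether the instance is clean. If it is not, we output ``yes''.
Otherwise, we output the words $x_v$ of the ripe entries.

The entries are found by \NL{} queries. The paths from $s$ to an entry $v$ with
label in $\#\Gamma^*$ all have the same label, so they contain no cycle. Hence
$|x_v|<n$, and the letters of $x_v$ are also found by \NL{} queries. A path with
$n$ marks contains a cycle with a mark, and this cycle can be repeated.
Therefore $v$ is ripe if and only if some path from $v$ to $t$ has at least
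$\min(m(|x_v|),n)$ marks, which is again an \NL{} condition.
\end{proof}

This proves items~1 and~2 of Theorem~\ref{thm:main}. Item~3 is proved in
Section~\ref{sec:dynamic}. We first derive the consequences.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For item~1, let $\Pi$ be a complete problem of the class.

For item~2, we use Ladner's delayed diagonalization~\cite{Lad75}. Let $Q$ be
\PTIME-complete, and let $A_0,A_1,\ldots$ be an effective list of the uniform
\NC{} algorithms. The method gives a non-decreasing function $g$, computable in
time polynomial in its argument, and the problem
$\Pi=\{x\in Q\mid g(|x|)\text{ is even}\}$, with the following property. The
function $g$ leaves the value $2i$ if and only if $A_i$ does not decide $\Pi$,
and it leaves the value $2i+1$ if and only if $A_i$ is not a disjunctive
reduction from $Q$ to $\Pi$.

If $g$ stayed at an even value, then $\Pi$ would be a finite variant of $Q$ and
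would lie in \NC. If $g$ stayed at an odd value, then $Q$ would reduce in \NC{}
to a finite set. Both cases give $\NC=\PTIME$. Hence $\Pi\notin\NC$, and $Q$ has
no disjunctive reduction to $\Pi$ in \NC. By Theorem~\ref{thm:main},
$\Reach(L)$ is neither in \NC{} nor \PTIME-hard.

For item~3, let $\Pi=\{0,1\}^*$. Then $\Reach(L)$ is in \NL. The instance
$(G_x,s,t)$ is positive and has polynomially many vertices in $\ell$, but each of
its witnesses contains at least $m(\ell)>2^\ell$ marks.
\end{proof}

\begin{remark}
Item~3 shows that the sufficient condition of~\cite{UVG88} is far from
necessary. In the other direction, it was suggested in~\cite{RV15} that a
polynomial rational index might imply membership in \NL. This fails unless
$\NL=\LOGCFL$.

Indeed, let $\Pi$ be \LOGCFL-complete. Its semi-unbounded
circuits~\cite{Ven91} give Horn programs of height $d(\ell)=O(\log\ell)$, and
Propositions~\ref{pro:hard} and~\ref{pro:easy} hold for these programs as well.
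So $\Reach(L)$ is \LOGCFL-complete. An instance that is not clean has a witness
of polynomial length, since one-counter languages have a polynomial rational
index~\cite{BCN81}. In a clean positive instance, a shortest witness reaches its
$m(\ell)$-th mark after polynomially many edges, and then needs fewer than $n$
further edges.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} also holds for undirected graphs. Replace $L$ by the set
of words $(\sigma_0,0)(\sigma_1,1)(\sigma_2,2)(\sigma_3,0)\cdots$ over
$\Sigma\times\mathbb Z_3$ such that $\sigma_0\sigma_1\cdots\in L$. In $G_x$, use
$p_x^3$ instead of $p_x$ and number the edges modulo $3$. A path with such a
label can then follow the edges only forwards, even if they are undirected. For
the two upper bounds, take the product of the graph with $\mathbb Z_3$.
\end{remark}

\section{Path lengths between acyclic pairs}
\label{sec:acyclic}

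In order to recognize ripe entries, we must compare a longest path with a
threshold. This is easy if the whole graph remains acyclic. Here, however, the
relevant part of the graph may become acyclic only at the last update, and other
parts may keep their cycles. We prepare for such updates with the following
notion.

\begin{definition}
A set $Z$ of edges of a directed multigraph $G$ is \emph{$r$-robust} if, for
every set $F$ of edges, at most $r|F|$ edges of $Z\setminus F$ lie on no cycle of
$G-F$.
\end{definition}

\begin{proposition}\label{pro:robust}
Given a directed multigraph $G$ with $N$ vertices and edges in total, one can
compute in \NC{} a set $Z$ of edges such that $G-Z$ is acyclic and $Z$ is
$O(\log^8N)$-robust.
\end{proposition}

The proof is given in the appendix. We now fix a set of letters, and call
\emph{weight} of a path the number of its edges whose labels belong to this set.

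\begin{proposition}\label{pro:weights}
A \DynFO{} program can maintain, in arbitrary labeled graphs, the set of acyclic
pairs $(u,v)$ and, for each of them, the least and the greatest weight of a path
from $u$ to $v$.
\end{proposition}

\begin{proof}
The acyclic pairs are \FO-definable from the reachability relation, which is
maintained by~(F1). We treat greatest weights. Least weights are handled in the
same way.

We first recall how to delete an edge $e$, with source $a$, from an acyclic graph
whose greatest weights $W(\cdot,\cdot)$ are known~\cite{DS95,MVZ16}. If no path
from $u$ to $v$ uses $e$, then $W(u,v)$ does not change. Otherwise $u$ reaches
$a$ and $v$ does not. Then every path from $u$ to $v$ that avoids $e$ contains an
edge $e'\neq e$, from some $p$ to some $q$, such that $p$ reaches $a$ and $q$
does not. No path from $u$ to $p$ uses $e$, and neither does any path from $q$ to
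$v$. The new value is therefore the maximum, over these edges $e'$, of
$W(u,p)+W(q,v)$ plus the weight of $e'$. This is an \FO{} update.

Now let $T$ be an even, sufficiently large, polylogarithmic function of $n$.
Each thread works as follows on its snapshot $H$. In its first $T/2$ iterations,
it computes the set $Z$ of Proposition~\ref{pro:robust} and the greatest weights
in the acyclic graph $D=H-Z$. This is possible by~(F2). In its next $T/2$
iterations, it goes through the updates made since the snapshot, two at a time,
and removes from $D$ the edges that they deleted.

Consider the thread of age $T$, and let $F$ be the set of edges of $H$ deleted
during its lifetime. This thread knows the greatest weights in $D'=D-F$. Both
$D'$ and $H-F$ are subgraphs of the current graph $G$.

Let $(u,v)$ be an acyclic pair of $G$. Let $S$ be the set of edges of $G$ that
lie on a path from $u$ to $v$ and do not belong to $D'$. At most $T$ of these
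edges were affected by the last $T$ updates. The other ones belong to
$Z\setminus F$ and lie on no cycle of $G$, hence on no cycle of $H-F$. By
robustness, $|S|$ is polylogarithmic. If fewer than $T$ updates have occurred, we
take for $D'$ the graph with no edges, and $|S|<T$ holds trivially.

Form an auxiliary graph whose vertices are $u$, $v$ and the ends of the edges of
$S$. Its arcs are the edges of $S$, with their weights, and the pairs $p\neq q$
such that $p$ reaches $q$ in $D'$, with the greatest weight in $D'$. This graph
is acyclic and \FO-definable. Its greatest weight from $u$ to $v$ is the value we
seek.

By~(F3), we can name its vertices with $O(\log\log n)$ bits each. A sequence of
$k=\lfloor\sqrt{\log n}\rfloor$ names then fits into one element of the domain.
Suppose that the greatest weights of the paths with at most $j$ arcs are defined.
By quantifying over such sequences and adding up $k+1$ numbers, we define the
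greatest weights of the paths with at most $(k+1)j$ arcs. Since $|S|$ is
polylogarithmic, a constant number of these steps covers all paths.
\end{proof}

\section{Maintaining the reachability problem}
\label{sec:dynamic}

We now prove item~3 of Theorem~\ref{thm:main}. By Lemma~\ref{lem:entry}, it
suffices to decide whether the instance is clean, to define the ripe entries and
their words, and to know which of these words belong to $\Pi$. All the formulas
below have $s$ and $t$ as free variables.

\subsection{From the graph to the words of its entries}

Let $G_\Gamma$ be the subgraph of $G$ formed by the edges labeled in $\Gamma$. We
apply Proposition~\ref{pro:weights} twice: to $G_\Gamma$, counting all edges, and
to $G$, counting the marks. We also maintain, by~(F1), the finitely many regular
reachability relations used below.

\begin{lemma}\label{lem:definable}
The following objects are \FO-definable from these relations: the set of pairs
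$(s,t)$ that give clean instances and, for each such pair, the ripe entries $v$
and the letters of their words $x_v$.
\end{lemma}

\begin{proof}
Condition~(B1) is regular, so we can test whether some path from $s$ to $t$
satisfies it. Assume that none does.

Call a pair $(u,v)$ a \emph{row} if some path from $s$ to $u$ ends with the
letter $\#$, if $u$ reaches $v$ in $G_\Gamma$, and if some path from $v$ to $t$
starts with the letter $\#$. The blocks of the paths from $s$ to $t$ are exactly
the paths of $G_\Gamma$ between the two vertices of a row.

Suppose that some row is not acyclic in $G_\Gamma$, or that its least and
greatest lengths differ. Then it carries two blocks of different lengths. Insert
each of them between the same prefix and the same suffix. Since (B1) fails, they
have an adjacent block, which is the same for both. So one of the two resulting
words satisfies~(B2), and the instance is not clean.

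Otherwise, each row $(u,v)$ has a well-defined length. Let $e$ be an edge on a
path of $G_\Gamma$ from $u$ to $v$. The pair formed by $u$ and the source of $e$
is acyclic in $G_\Gamma$, and all its paths have the same length. This length is
maintained, and it gives the position of $e$ in the row.

Two rows $(u,v)$ and $(u',v')$ are \emph{consecutive} if $(v,\#,u')\in E$. Any
choice of blocks for two consecutive rows extends to a path from $s$ to $t$.
Hence some path satisfies~(B2) if and only if two consecutive rows have different
lengths. If this does not happen, then some path satisfies~(B3) if and only if,
for two consecutive rows and some $j$, the label of an edge at position $j$ of
the second row disagrees with the value of $f$ on three successive edges around
position $j$ of the first row (two edges at a boundary). These conditions are
first-order.

Assume now that the instance is clean. The entries are given by regular
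conditions. By Lemma~\ref{lem:entry}, the word $x_v$ can be read, position by
position, on any row $(u,v)$ with $(s,\#,u)\in E$. If $(v,t)$ is not acyclic in
$G$, then there are arbitrarily long paths from $v$ to $t$. They give words that
are good for $x_v$, so they contain arbitrarily many marks, and $v$ is ripe. If
$(v,t)$ is acyclic, then we compare its greatest number of marks with
$m(|x_v|)$, which is a first-order test.
\end{proof}

\subsection{From past graphs to the answers}
\label{sec:tables}

It remains to decide whether $x_v\in\Pi$. This takes time polynomial in $|x_v|$,
so the computation must start long before $v$ becomes a ripe entry. At that time,
the graph may contain exponentially many plausible words. We select polynomially
many of them.

Let $G^\circ$ be the subgraph of $G$ obtained by removing the edges labeled by
marks. For every $\ell$ with $T(\ell)\leq n$, we run threads that build a list of
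words of length $\ell$.
\begin{itemize}
\item If $\ell\leq\log_2n$, the list contains all the words of length $\ell$.
\item If $\ell>\log_2n$, the thread takes a snapshot $H$ of $G^\circ$, computes
  the set $Z$ of Proposition~\ref{pro:robust}, and sets $D=H-Z$. For each pair
  $(p,q)$ such that $p$ reaches $q$ in $D$, it selects one path $Q_{p,q}$ of $D$
  from $p$ to $q$, say the lexicographically first shortest one. If
  $\lambda(Q_{p,q})$ has a factor $\#c\#$, with $c\in\Gamma^{\ell+2}$, whose
  first track reads $\triangleright x\triangleleft$, then the thread lists the
  word $x$ given by the first such factor.
\end{itemize}
The thread then runs a fixed polynomial-time Turing machine for $\Pi$ on all the
listed words in parallel, one step per iteration.

We can now choose $\beta$. When $n\geq|\Sigma|$, the graph $H$ has at most $n^3$
edges. Hence there is a constant $b$, independent of $\Sigma$, such that for
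large $n$ the list is built in at most $(\log_2n)^b$ iterations and $Z$ is
$(\log_2n)^b$-robust. When $\ell>\log_2n$, these bounds are at most $\ell^b$. So
we can choose $\beta\geq3$, depending only on $\Pi$, such that every thread ends
within $T(\ell)$ iterations and, when $\ell>\log_2n$, the set $Z$ is
$T(\ell)$-robust. We call \emph{table $\ell$} the result of the thread of age
$T(\ell)$.

\begin{lemma}\label{lem:table}
Let $v$ be a ripe entry of a clean instance, and let $\ell=|x_v|$. Then
$T(\ell)\leq n$, at least $T(\ell)$ updates have occurred, and $x_v$ is listed in
table $\ell$.
\end{lemma}

\begin{proof}
Write $T=T(\ell)$ and $x=x_v$. Choose a path $\pi$ from $v$ to $t$ that contains
a mark, and let $P$ be the part of $\pi$ before its first mark. By
Lemma~\ref{lem:entry}, the label of $P$ is determined by $x$, whatever the choice
of $\pi$. Since $\mathcal M$ prints nothing during its first $T^5$ steps, $P$ has
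at least $T^5$ edges.

No vertex of $P$ lies on a cycle of $G^\circ$, since inserting that cycle into
$\pi$ would postpone the first mark. In particular, $P$ repeats no vertex. So
$n>T^5$, and at least $T^5$ edges have been inserted. If $\ell\leq\log_2n$, this
completes the proof.

Assume that $\ell>\log_2n$. Let $H$, $Z$ and $D$ be those of the thread of age
$T$. Let $F$ be the set of edges of $H$ that are not in the current graph
$G^\circ$. Then $|F|\leq T$, and $H-F$ is a subgraph of $G^\circ$.

At most $T$ edges of $P$ are missing from $H$. The edges of $P$ that belong to
$Z$ lie on no cycle of $H-F$, so there are at most $T^2$ of them. Thus $P$ is
made of at most $T^2+T$ single edges and at most $T^2+T+1$ paths of $D$. Let
$w=2(\ell+3)$. Since $w\leq T$ and $T\geq8$, we have
\[ (T^2+T+1)\bigl((T+1)w+1\bigr)\leq(T^2+T+1)^2\leq T^5. \]
Hence one of these paths of $D$ has at least $(T+1)w$ edges. On it, choose
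vertices $p_0,\ldots,p_{T+1}$, each one $w$ edges after the previous one.

The concatenation of the paths $Q_{p_j,p_{j+1}}$, for $0\leq j\leq T$, is a path
of the acyclic graph $D$. These $T+1$ paths are therefore edge-disjoint, and one
of them, say $Q=Q_{p_j,p_{j+1}}$, avoids $F$. So $Q$ is a path of the current
graph, and it contains no mark.

In $\pi$, replace by $Q$ the portion of $P$ between $p_j$ and $p_{j+1}$. The
label before the first mark is determined by $x$, so it does not change. Hence
$Q$ has the same label as the portion that it replaces. This label consists of
$2(\ell+3)$ consecutive letters of a word that is good for $x$. It contains
exactly two symbols $\#$, and they enclose a configuration $c_i(x)$. Therefore
the thread lists $x$.
\end{proof}

The program declares $(G,s,t)$ positive if the instance is not clean, or if some
ripe entry $v$ is such that $x_v$ appears in table $|x_v|$ with the answer
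``yes''. By Lemma~\ref{lem:definable}, this condition is first-order. The answers
stored in the tables are always correct. By Lemmas~\ref{lem:entry}
and~\ref{lem:table}, the condition therefore holds exactly for the positive
instances. This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section*{Appendix: Proving Proposition~\ref{pro:robust}}

We use the following theorem~\cite[Theorem~1.1]{CGGRT26}: in a bipartite graph
with polynomially bounded edge weights, a perfect matching of maximum weight can
be found in \NC. By the standard reduction~\cite{KUW86}, an integral maximum flow
can then be found in \NC{} when the capacities are polynomially bounded integers.
A minimum cut is obtained by reachability in the residual graph. A decomposition
of the flow into paths is obtained by pairing, at each vertex, the entering units
with the leaving ones, and by following the resulting pointers.

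The first lemma replaces the random projections that are usual in cut-matching
games.

\begin{lemma}\label{lem:separate}
Let $X$ be a pseudometric space with $k$ points, let $0<\eta\leq1/3$, and let
$J=\lceil\log_2k\rceil$. Assume that every closed ball of radius $\eta$ has at
most $(1-\eta)k$ points. Then one can find in \NC{} two sets $A,B\subseteq X$,
each with $\lceil\eta k\rceil$ points, at distance more than
$\sigma=\eta/(J+1)$ from each other.
\end{lemma}

\begin{proof}
Order $X$. For $0\leq j\leq J$, cut it into \emph{intervals of level $j$}, made
of $2^j$ consecutive points each, except possibly the last one. Let $X_i(I)$ be
the set of points at distance at most $i\sigma$ from an interval $I$. Let $j(i)$
be the least level of an interval $I$ with $|X_i(I)|\geq\eta k$.

The function $j$ is non-increasing and takes its values in $\{0,\ldots,J\}$.
Hence $j(i)=j(i+1)$ for some $i\leq J$. Take an interval $I$ of level $j(i)$ with
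$|X_i(I)|\geq\eta k$. If $j(i)=0$, then $X_{i+1}(I)$ is contained in a ball of
radius $\eta$. Otherwise, $I$ is the union of at most two intervals of level less
than $j(i+1)$, so that $|X_{i+1}(I)|<2\eta k$. In both cases,
$X\setminus X_{i+1}(I)$ has at least $\eta k$ points. Choose $A$ inside $X_i(I)$
and $B$ inside $X\setminus X_{i+1}(I)$.
\end{proof}

Set $\varepsilon=1/64$ and $\eta=\varepsilon/8$. Let $R=O(\log^3N)$ be a large
enough integer, and set
\[ \delta=\varepsilon/R,\qquad h=\lceil\delta^{-1}\ln N\rceil,\qquad
   \kappa=4h,\qquad r=8R(2\kappa+1). \]
Thus $r=O(\log^7N)$.

\begin{lemma}\label{lem:game}
Let $H$ be a subgraph of $G$, and let $X$ be a set of $k\geq4$ edges of $H$,
called \emph{terminals}. One can find in \NC{} one of the following objects:
\begin{enumerate}
\item a partition $(U,\ol U)$ of the vertices of $H$ such that at most $k/\kappa$
  edges go from $U$ to $\ol U$, and such that each of the induced subgraphs
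  $H[U]$ and $H[\ol U]$ contains at most $(1-\delta)k$ terminals;
\item a set $Y\subseteq X$ with $|Y|\geq k/2$ that is $r$-robust in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain a doubly stochastic matrix $M$ indexed by $X\times X$, which is
initially the identity. Let $\mu_z$ be its row $z$, and let $\nu$ be the uniform
distribution on $X$. We equip $X$ with the pseudometric $\|\mu_z-\mu_{z'}\|_1$.
We play rounds as long as
\begin{equation}\label{eq:far}
\sum_{z\in X}\|\mu_z-\nu\|_1>\varepsilon k.
\end{equation}

\emph{One round.} No ball of radius $\eta$ has more than $(1-\eta)k$ points.
Otherwise, the average distance from its center to the rows would be at most
$\eta+2\eta$. As $\nu$ is the average of the rows, it would also be within
$3\eta$ of the center. The average distance from the rows to $\nu$ would then be
at most $6\eta<\varepsilon$, contradicting~\eqref{eq:far}. So
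Lemma~\ref{lem:separate} gives disjoint sets $A$ and $B$ of size
$q=\lceil\eta k\rceil$.

Give the capacity $\kappa$ to each edge of $H$. Supply one unit at the head of
each terminal of $A$, and allow one unit to leave at the tail of each terminal of
$B$. Compute a maximum flow. If its value is less than $q-\delta k$, let $U$ be
the source side of a minimum cut. Then
\[ |\{a\in A\mid\mathrm{head}(a)\notin U\}|+\kappa\,e(U,\ol U)
   +|\{b\in B\mid\mathrm{tail}(b)\in U\}|<q-\delta k, \]
where $e(U,\ol U)$ is the number of edges from $U$ to $\ol U$. Hence
$e(U,\ol U)\leq k/\kappa$. Moreover, more than $\delta k$ terminals have their
head in $U$, and more than $\delta k$ terminals have their tail in $\ol U$. We
stop with outcome~1. We do the same with $A$ and $B$ exchanged.

If neither flow stops the game, then their paths match all but at most $\delta k$
terminals of $A$ to terminals of $B$, and likewise from $B$ to $A$. Complete
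these two partial matchings into a permutation $\pi$ of $X$ that exchanges $A$
and $B$ and fixes the other terminals. For $z\in A\cup B$, we call
$z\to\pi(z)$ a \emph{move}. A move is \emph{real} if it comes from a flow path,
and \emph{fake} otherwise. Replace simultaneously each row $\mu_z$ by
$\frac12(\mu_z+\mu_{\pi(z)})$. The matrix remains doubly stochastic.

\emph{Number of rounds.} Let $\mathrm{Ent}$ denote the entropy, in nats. By
Pinsker's inequality, any two distributions $\mu$ and $\mu'$ satisfy
\[ \mathrm{Ent}\bigl(\tfrac12(\mu+\mu')\bigr)
   -\tfrac12\mathrm{Ent}(\mu)-\tfrac12\mathrm{Ent}(\mu')
   \geq\tfrac18\|\mu-\mu'\|_1^2. \]
Since $\pi$ is a permutation, one round increases $\sum_z\mathrm{Ent}(\mu_z)$ by
at least $2q\sigma^2/8=\Omega(k/\log^2k)$. This sum lies between $0$ and
$k\ln k$. So there are at most $R$ rounds.

\emph{End of the game.} Assume that~\eqref{eq:far} eventually fails. The entry
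$M(z,z')$ is the probability that the following random walk goes from $z$ to
$z'$: take the rounds in reverse order, and apply the permutation of each round
with probability $1/2$. Start this walk with one unit of mass on every terminal.
Then every terminal holds one unit at every step, so each move carries the
mass~$1/2$.

Let $M^*(z,z')$ be the probability of going from $z$ to $z'$ without fake moves.
Each round has at most $2\delta k$ fake moves, so the entries of $M-M^*$ sum to
at most $R\delta k=\varepsilon k$. Consequently,
\[ \sum_{z,z'}\bigl|M^*(z,z')-1/k\bigr|\leq2\varepsilon k=k/32. \]
Let $Y$ be the set of terminals $z$ such that both row $z$ and column $z$ of
$M^*$ are within $\ell_1$-distance $1/8$ of $\nu$. At most $k/4$ rows and $k/4$
columns fail this test, so $|Y|\geq k/2$.

\emph{Robustness.} Let $F$ be a set of edges of $H$. A real move $z\to\pi(z)$
gives a path of $H$ that starts at the head of $z$, follows a flow path, and ends
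with the edge $\pi(z)$. Say that the move is \emph{broken} if this path meets
$F$. Each round has at most $(2\kappa+1)|F|$ broken moves.

Let $M^F(z,z')$ be the probability of going from $z$ to $z'$ without fake or
broken moves. The entries of $M^*-M^F$ are non-negative and sum to at most
$R(2\kappa+1)|F|/2$. Hence at most $8R(2\kappa+1)|F|=r|F|$ terminals have a row
or a column of $M^*-M^F$ whose sum exceeds $1/8$.

Let $z$ be any other terminal of $Y\setminus F$. Row $z$ and column $z$ of $M^F$
are within distance $1/4$ of $\nu$, so each of them has at most $k/4$ zero
entries. Since $k/2\geq2$, some $z'\neq z$ satisfies $M^F(z,z')>0$ and
$M^F(z',z)>0$. The corresponding paths form a cycle of $H-F$ through $z$. This
gives outcome~2.

The entries of all these matrices have $O(R)$ bits, and there are at most $R$
rounds. So the whole game is in \NC.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:robust}]
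We maintain two disjoint sets of edges $Z$ and $X$ such that $G-Z-X$ is acyclic.
Initially, $Z$ is empty and $X$ contains all the edges. While $X$ is not empty,
we perform the following \emph{phase}.

Apply Lemma~\ref{lem:game} to $G-Z$ with the terminals $X$. In outcome~1, put the
edges from $U$ to $\ol U$ into a set $C$, and recurse in parallel on the two
induced subgraphs, each with the terminals that it contains. The recursion stops
at two kinds of leaves.
\begin{itemize}
\item If outcome~2 occurs, we \emph{keep} all the terminals of the leaf, and we
  \emph{certify} those of the set given by the lemma.
\item If the leaf has at most three terminals, we keep and certify those that lie
  on a cycle of the leaf. They form a $3$-robust set in the leaf.
\end{itemize}
Let $X_1$ and $Y$ be the sets of all kept and all certified terminals. Then
$|Y|\geq|X_1|/2$. The leaves are disjoint subgraphs of $G$, so $Y$ is $r$-robust
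in $G$.

The number of terminals shrinks by a factor $1-\delta$ at each level, so the
recursion has depth at most $h$. Each level adds at most $|X|/\kappa$ edges to
$C$. Hence $|C|\leq|X|/4$.

Every cycle of $G-Z-C$ lies inside one leaf. It contains an edge of $X$, which is
then a kept terminal of that leaf. So $G-Z-C-X_1$ is acyclic. We end the phase by
replacing $Z$ with $Z\cup Y$, and $X$ with $C\cup(X_1\setminus Y)$. This
preserves the invariant, and the new set $X$ has at most
$|X|/4+|X|/2=\frac34|X|$ edges.

After $O(\log N)$ phases, $X$ is empty and $G-Z$ is acyclic. The set $Z$ is then
a union of $O(\log N)$ sets that are $r$-robust, so it is $O(\log^8N)$-robust.
The algorithm consists of $O(h\log N)$ successive layers of parallel calls to
Lemma~\ref{lem:game}, hence it is in \NC.
\end{proof}

\end{document}
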